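\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\dW}{\mathsf{W}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}

\title{Finding and Counting Triangulations of Fixed Degrees\\ Is Hard for Every Set of Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Ophelders, Schenfisch, and Sollberger proved that it is \#P-hard to count the triangulations of a planar point set with prescribed north-, south-, east-, and west-degrees. They left open the complexity of deciding whether such a triangulation exists. We show that this problem is NP-complete, and that the four directions are not needed: for every fixed nonempty finite set of directions, even a single one, existence is NP-complete and counting is \#P-complete. The same holds for ordinary, undirected degrees. The reductions are parsimonious and use bounded degrees and polynomially bounded integer coordinates. It follows that testing whether a given triangulation is determined by its degrees is coNP-complete. Under the Exponential Time Hypothesis, existence cannot be decided in time $2^{o(\sqrt n)}$, which is tight up to a logarithmic factor in the exponent.
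\end{abstract}

\section{Introduction}

Take a triangulation of a finite set of points in the plane, record for each vertex how many of its neighbors lie to its west, and erase the edges. How hard is it to draw a triangulation that fits the record? Does it help to keep such a record for several directions?

Chambers, Ophelders, Schenfisch, and Sollberger~\cite{COSS} studied the counting version of this question for the four cardinal directions. They proved it \#P-hard, and noted that shearing extends the result to more than four directions. Every instance produced by their reduction has a solution, and they leave the complexity of the existence problem open. Related hardness results are known when some edges are part of the input. Eppstein~\cite{Eppstein} showed that counting the triangulations of a polygon with holes is \#P-complete. Aichholzer et al.~\cite{Parity} showed that it is NP-complete to decide whether such a polygon has a triangulation with prescribed degree parities, and K.~Jansen~\cite{KJansen} that it is NP-hard to complete a plane straight-line graph to a triangulation of smallest maximum degree. On the algorithmic side, Marx and Miltzow~\cite{MM} count the triangulations of $n$ points with prescribed undirected degrees in time $n^{O(\sqrt n)}$.

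The interest in directional degrees comes from topological data analysis. The verbose persistence diagram of a plane graph in one direction reveals how many edges each vertex has below it, and suitably chosen directions determine the graph~\cite{Belton}. Recovering a triangulation from a few directional degrees is thus a combinatorial form of the inverse problem for directional transforms~\cite{COSS}.

We settle the complexity of existence and of counting for every set of directions. For each fixed nonempty finite set $D$, deciding whether a triangulation with prescribed degrees in the directions of $D$ exists is NP-complete, and counting these triangulations is \#P-complete (Theorem~\ref{thm:main}). This includes one, two, and three directions, and the same result holds for undirected degrees. The reduction is parsimonious and has quadratic size. Consequently, even when one triangulation is given, it is NP-hard to tell whether it is the only one with its degrees or one of at least $2^{n^{1-\gamma}}$, for any fixed $\gamma>0$ (Corollary~\ref{cor:unique}). Moreover, the running time $n^{O(\sqrt n)}$ is nearly optimal under the Exponential Time Hypothesis (Corollary~\ref{cor:eth}).

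We follow~\cite{COSS} in forcing a frame and filling its cells with gadgets that pass degree from vertex to vertex. There, the frame is forced by counting edges in horizontal and vertical halfplanes. We instead force each edge locally, by a cluster of four points that we call a \emph{lock}; a lock works with a single direction. Our second ingredient is a gadget that moves several units of degree at once and cannot move a smaller positive amount. It lets us encode all-or-nothing flows.

\section{Preliminaries}

All vertex sets are finite, have rational coordinates, and contain no three collinear points. A \emph{PSL graph} is a graph drawn on such a set with noncrossing straight edges. A \emph{triangulation} of $V$ is a maximal PSL graph on $V$. If $c$ points of $V$ are vertices of its convex hull, then a PSL graph on $V$ is a triangulation exactly when it has $3|V|-c-3$ edges. We also consider triangulations of simple polygons with prescribed interior vertices.

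\begin{definition}[Signatures and Realizations]
A \emph{direction} is a nonzero integer vector $d$, up to positive scaling. For a vertex $v$ of a PSL graph, $\deg_d(v)$ is the number of neighbors $v'$ with $\langle v'-v,d\rangle>0$. We write $\deg_\dW$ and $\deg_\dE$ for $d=(-1,0)$ and $d=(1,0)$.

For a nonempty finite set $D$ of directions, a \emph{$D$-signature} is a vertex set together with a prescribed value of $\deg_d(v)$ for every vertex $v$ and every $d\in D$. An \emph{undirected signature} prescribes the ordinary degree of every vertex. A \emph{realization} is a PSL graph with the prescribed vertices and degrees.
\end{definition}

The cardinal signatures of~\cite{COSS} are the case $D=\{(\pm1,0),(0,\pm1)\}$. A signature determines the number of edges of its realizations. As in~\cite{COSS}, we call it \emph{saturated} if this number is $3|V|-c-3$, in which case all realizations are triangulations.

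We use the following elementary facts.

\begin{property}\label{prop:basic}
In a triangulation of a point set, the following hold.
\begin{enumerate}
\item[(a)] A segment between two vertices is an edge or is crossed by an edge. The same holds for segments inside a triangulated polygon.
\item[(b)] If the west neighbors of a vertex $x$ are sorted by angle around $x$, then any two consecutive ones form a face with $x$.
\item[(c)] Two interior vertices of degree three are not adjacent.
\end{enumerate}
\end{property}

For (c), two such vertices $x,y$ would have the same two further neighbors $s,t$, and each of the triangles $stx$, $sty$ would properly contain the other.

When we construct a triangulation of a polygon by listing its triangles, we write each triangle counterclockwise. To verify such a list, it suffices to check these orientations, and that each side of the polygon occurs once while every other side occurs once in each direction. By additivity of winding numbers, the triangles then tile the polygon.

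\section{Forcing Edges with Locks}\label{sec:locks}

Until Section~\ref{sec:directions} we work in two \emph{models}. In the \emph{west model} only $\deg_\dW$ is prescribed. In the \emph{undirected model} only the ordinary degree is prescribed. In both, the vertex set consists of \emph{ordinary} points and of small, flat clusters.

\begin{definition}[Needles and Locks]\label{def:needle}
A \emph{pattern} is a finite set of points $(\xi,\eta)$ with distinct $\xi$-coordinates and no three collinear. The \emph{needle} with this pattern, \emph{center} $o$, and slope $\lambda$ consists of the points
\[
o+(\eps\xi,\ \eps\lambda\xi+\eps^2\eta),
\]
where $\eps>0$ is common to all needles. Its \emph{axis} is the line of slope $\lambda$ through $o$. The \emph{site} of a needle point is the center of its needle, and an ordinary point is its own site.

A \emph{lock} is a needle with the pattern
\[
\begin{array}{lllll}
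c_1=(-1,0), & c_2=(1,3), & c_3=(2,1), & c_4=(3,0) & \text{in the west model,}\\
c_1=(-2,4), & c_2=(-1,1), & c_3=(1,1), & c_4=(2,4) & \text{in the undirected model,}
\end{array}
\]
together with one or two \emph{candidate edges}. These are segments between ordinary points that pass through $o$ and have slope less than $\lambda$.
\end{definition}

We write a candidate edge as $st$ with $s$ west of $t$. Thus $s$ is above the axis and $t$ is below it.

We always choose sites and slopes \emph{generically}: distinct sites have distinct $x$-coordinates, no axis contains a second site, and three distinct sites are collinear only if they are the center of a lock and the ends of one of its candidate edges.

\begin{lemma}[Geometry of Needles]\label{lem:needle}
For sufficiently small $\eps$, no three vertices are collinear, and the following hold.
\begin{enumerate}
\item[(N1)] Within a needle, the $x$-order and all orientations are those of the pattern. Vertices with different sites have the $x$-order of their sites.
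\item[(N2)] A vertex outside a needle is above the line through two points of the needle if and only if its site is above the axis.
\item[(N3)] Three vertices with noncollinear sites have the orientation of their sites.
\item[(N4)] A point of a lock is above the line of a candidate edge if and only if it has $\xi>0$.
\item[(N5)] A segment between two vertices outside a needle meets the convex hull of that needle only if it is one of its candidate edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The map from a pattern to its needle is affine and preserves orientation and $x$-order. As $\eps\to0$, each vertex tends to its site, and the line through two points of a needle tends to the axis. With genericity, this gives (N1)--(N3) and (N5). The height of a lock point above a candidate edge of slope $\mu<\lambda$ is $\eps(\lambda-\mu)\xi+\eps^2\eta$, which gives (N4). Every triple of vertices falls under one of (N1)--(N4), with a nonzero orientation.
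\end{proof}

By (N2), an edge leaving a needle can be pictured in the pattern as a vertical ray. It points up or down according to the side of the axis on which the edge ends.

\begin{lemma}[Edges and Faces at a Needle]\label{lem:local}
Let $T$ be a triangulation of the vertex set.
\begin{enumerate}
\item[(a)] Let $c,c'$ be consecutive points of a needle in $x$-order, and suppose that no segment between points of the pattern crosses $cc'$. Then $T$ contains $cc'$ or a candidate edge that crosses it.
\item[(b)] Let $st$ be a candidate edge of a lock, and let $c$ be the lock point with the smallest $|\xi|$ on one side of $st$. Then $c$ is inside the triangle $sty$ for every other vertex $y$ on that side. In particular, if $st\in T$, then $stc$ is a face.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (N2), a segment from a third point of the needle to an outside vertex has $c$ and $c'$ on the same side of its line. Now apply (N5) and Property~\ref{prop:basic}(a).

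(b) If $y$ is outside the lock, this follows from (N3), since the site of $c$ is interior to $st$. If $y$ is in the lock, then the line $cy$ separates $s$ from $t$ by (N2), and along this line $c$ lies between $st$ and $y$.
\end{proof}

In the west model, the \emph{core on $st$} consists of the four triangles
\[
sc_1t,\quad stc_2,\quad sc_2c_4,\quad c_2c_3c_4 .
\]

\begin{lemma}[West Lock]\label{lem:westlock}
Suppose that a lock of the west model has $\deg_\dW(c_2)=\deg_\dW(c_3)=1$ and $\deg_\dW(c_4)\ge3$ in a triangulation $T$. Then $T$ contains the core on one of its candidate edges $st$. The three lowest west neighbors of $c_4$, in angular order, are $c_3,c_2,s$.
\end{lemma}

\begin{proof}
In the pattern, $c_3$ is inside the triangle $c_1c_2c_4$, so no two segments of the pattern cross. By Lemma~\ref{lem:local}(a) and (N4), $T$ contains $c_2c_3$ and $c_3c_4$. Hence $c_2$ is the only west neighbor of $c_3$.

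Sort the west neighbors of $c_4$ by angle. Any one that is next to $c_3$ in this order is adjacent to $c_3$ by Property~\ref{prop:basic}(b), and is west of $c_3$ by (N1). So it is $c_2$. Since $c_2$ is above the line $c_3c_4$, the order begins, from below, with $c_3,c_2$. Let $y$ come next. Then $y$ is adjacent to $c_2$, is west of $c_2$, and is above the line $c_2c_4$. The point $c_1$ is below that line. Therefore the unique west neighbor $y$ of $c_2$ is not $c_1$.

By Lemma~\ref{lem:local}(a), applied to $c_1c_2$, some candidate edge $st$ is in $T$. By Lemma~\ref{lem:local}(b), both $sc_1t$ and $stc_2$ are faces. Thus $y=s$, and Property~\ref{prop:basic}(b) gives the other two faces.
\end{proof}

\begin{definition}[Walls]\label{def:wall}
A \emph{wall} on $st$ is a lock whose only candidate edge is $st$, and whose slope is so close to that of $st$ that no site is both strictly above the line $st$ and strictly below the axis. Its \emph{lens} is the quadrilateral $sc_1tc_4$, triangulated as follows.
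\begin{itemize}
\item In the west model, use the core on $st$ and the triangles $c_3c_2t$ and $c_4c_3t$.
\item In the undirected model, use $sc_2t$, $sc_1c_2$, $c_2c_1t$, $stc_3$, $sc_3c_4$, and $c_4c_3t$.
\end{itemize}
\end{definition}

\begin{lemma}[Forced Lenses]\label{lem:lens}
A triangulation $T$ contains the lens of a wall if
\begin{itemize}
\item in the west model, $\deg_\dW(c_2)=\deg_\dW(c_3)=1$ and $\deg_\dW(c_4)\ge3$;
\item in the undirected model, $\deg(c_2)=\deg(c_3)=3$.
\end{itemize}
Conversely, these degree conditions hold whenever $T$ contains the lens.
\end{lemma}

\begin{proof}
In the west model, $T$ contains the core by Lemma~\ref{lem:westlock}. Let $y$ be the apex of the face below $c_2c_3$, or of the face below $c_3c_4$. It is not strictly below the line $st$, since an edge of that face would then cross $st$. It follows that $y$ is outside the lock. By (N2) and (N3), its site is below the axis and on or above the line $st$. The only such site is $t$.

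In the undirected model, $c_2$ and $c_3$ are interior vertices by Lemma~\ref{lem:local}(b), so they are not adjacent. The pattern is a convex chain. Hence Lemma~\ref{lem:local} shows that $st$, $c_1c_2$, and $c_3c_4$ are edges, and that $sc_2t$ and $stc_3$ are faces. This accounts for all three edges at $c_2$ and at $c_3$, and determines the faces around them.

The converse can be read off from Definition~\ref{def:wall}.
\end{proof}

\section{Hardness of an Auxiliary Problem}\label{sec:networks}

Our intermediate problem is a layered form of planar all-or-nothing flow. Hardness of such flow problems is known, and so are the two devices that we use. Arcs of different capacities can cross at a node, as in Didimo, Liotta, and Patrignani~\cite{DLP} and B.~Jansen et al.~\cite{JKKLMS}. Merging unit arcs into a larger arc forces them to agree, as in Bodlaender and Szil\'agyi~\cite{BS}. We give the reduction in full because we need it to be parsimonious, of quadratic size, and of a particular shape.

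\begin{definition}[Networks and Flows]
Let $w\in\{2,3\}$. A \emph{$w$-network} is a directed multigraph whose nodes are arranged in ordered rows $0,\dots,h$. Each arc leads from one row to the next. The arcs between two rows are ordered so that both their tails and their heads are weakly increasing. Each arc $e$ is \emph{light}, with weight $\omega(e)=1$, or \emph{heavy}, with weight $\omega(e)=w$. We require the following.
\begin{enumerate}
\item Each node has at least one and at most $3w$ arcs toward each adjacent row.
\item Rows $0$ and $h$ have equally many nodes, and each of these nodes has exactly $3w$ arcs.
\item Each heavy arc is incident to a \emph{junction}: a node that has just this arc toward one adjacent row, and exactly $w$ arcs, all light, toward the other.
\end{enumerate}
The \emph{demand} $\delta(v)$ is $-w$ in row $0$, is $w$ in row $h$, and is $0$ otherwise. A \emph{flow} assigns a value $f(e)\in\{0,\omega(e)\}$ to every arc so that inflow minus outflow equals $\delta(v)$ at every node.
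\end{definition}

The light arcs at a junction confine its heavy arc to values between $0$ and $w$. This gives the following.

\begin{observation}\label{obs:relaxed}
Suppose that an integer function on the arcs meets all demands, takes values in $\{0,1\}$ on light arcs, and avoids the values $1,\dots,w-1$ on heavy arcs. Then it is a flow.
\end{observation}

Boolean circuits have binary AND gates and NOT gates. Their \emph{size} is the number of inputs and gates.

\begin{lemma}\label{lem:network}
Let $w\in\{2,3\}$. From a circuit of size $m$ one can compute in polynomial time a $w$-network with $O(m^2)$ arcs whose flows are in bijection with the satisfying assignments. The flow of a given assignment is computable in polynomial time.
\end{lemma}

\begin{proof}
We first pass to equations $x+y+z=1$ over $\{0,1\}$, that is, to one-in-three satisfiability~\cite{Schaefer}. A variable may occur more than once in an equation. The equation $\zeta+\zeta+\bar\zeta=1$ forces $\zeta=0$ and $\bar\zeta=1$. Each input and each gate gets variables $x,\bar x$ with $x+\bar x+\zeta=1$. A gate $g=\neg x$ gets the equation $g+x+\zeta=1$. A gate $g=x\wedge y$ gets three new variables and the equations
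\[
g+g'+\bar x=1,\qquad g+g''+\bar y=1,\qquad g'+g''+g'''=1 .
\]
For each value of $(x,y)$ these have exactly one solution, and it has $g=x\wedge y$. The output $g$ gets the equation $g+\zeta+\zeta=1$. We obtain $k=O(m)$ equations whose solutions correspond bijectively to satisfying assignments.

Row $0$ has one node per equation, from which $3w$ \emph{tracks} start. A track is a path of light arcs; by default it passes each row through a node of its own. We use two operations, each of which occupies a constant number of rows.
\begin{itemize}
\item An \emph{equalizer} merges $w$ consecutive tracks at a junction, follows one heavy arc, and splits into $w$ tracks at a second junction. It forces the $w$ values to be equal and passes them on.
\item A \emph{swap} acts on $w+1$ consecutive tracks. It merges the first $w$ at a junction. The resulting heavy arc and the last track enter a common node. From that node leave first a light arc and then a heavy arc, and the latter is split at a junction. For bits $\alpha,\beta,\alpha',\beta'$, the equation $w\alpha+\beta=w\alpha'+\beta'$ forces $\alpha=\alpha'$ and $\beta=\beta'$. So a swap moves $w$ equal values past one other value.
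\end{itemize}

Divide the tracks into $3k$ \emph{bundles} of $w$ consecutive tracks, one for each occurrence of a variable, and equalize each bundle. The demands in row $0$ now express the equations. Two neighboring bundles can be exchanged by $w$ swaps. By odd--even transposition sort, $3k$ rounds of disjoint exchanges make the bundles of each variable consecutive. For any two neighboring bundles of the same variable, equalize the last $w-1$ tracks of the first with the first track of the second. Finally, restore the original order of the bundles by another $3k$ rounds, and end the tracks of each equation in a common node of the last row.

The network has $O(k)$ rows, with $O(k)$ arcs between consecutive rows. A flow is determined by the values of the bundles, and these extend to a flow exactly when they come from a solution of the equations.
\end{proof}

\section{Networks to Signatures}\label{sec:construction}

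Fix one of the two models. Let $N$ be a $w$-network, where $w=3$ in the west model and $w=2$ in the undirected model. We write $\deg^*$ for the degree that the model prescribes. In this section we build a signature $\sigma$ and map the flows of $N$ injectively to its realizations. Section~\ref{sec:surjective} shows that there are no other realizations.

\subsection{Constructing the Signature}

\paragraph{The Frame.}
Each arc of $N$ will be represented by two triangles of a fixed triangulation.

\begin{construction}[Frame]\label{cons:frame}
Let $M$ be one more than twice the number of arcs. Place the $i$-th node of row $j$ at $(i,2j)$. For the $i$-th arc between rows $j$ and $j+1$, place an \emph{anchor} at $(2i-1-M,\,2j+1)$ and an \emph{elbow} at $(2i-M,\,2j+1)$. Join both of them to the tail and to the head of the arc. On each level $y=0,\dots,2h$, add the two boundary points $(\pm(M+y(2h-y)),\,y)$. Join consecutive points on each level, and consecutive boundary points on each side.

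Every point has an edge to each adjacent level, so the bounded faces are triangles and trapezoids. Add a diagonal to each trapezoid. The result is a triangulation of a convex polygon, and its degrees are bounded by an absolute constant. Bend the top and bottom sides slightly outward to make them strictly convex, and then perturb the points generically. Both changes are small enough to preserve the orientations of all faces and all strict inequalities between $x$-coordinates, and the second preserves strict convexity. The resulting triangulation is the \emph{frame} $F$.
\end{construction}

Each arc has two \emph{cells}, which are faces of $F$ and inherit the weight of the arc. We write a cell counterclockwise as $avu$, where $a$ is the anchor and
\[
(v,u)=(\text{tail},\text{elbow})\qquad\text{or}\qquad(v,u)=(\text{elbow},\text{head}).
\]
We call $u$ and $v$ the \emph{terminals} of the cell. Both are east of $a$. All other faces of $F$ are \emph{blank}.

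Put a wall on every edge of $F$. On a side of a cell that is incident to its anchor, choose the center west of the corresponding elbow, and hence west of both terminals.

Removing the lenses from a face of $F$ leaves a hexagon, which we call its \emph{room}. The vertices of the hexagon are the three corners of the face and three slightly reflex \emph{side vertices}, each of which is $c_1$ or $c_4$ of a wall. By (N3) and (N4), the lenses and rooms together tile a convex polygon. This polygon will be the convex hull of the vertex set. An \emph{inner edge} of a triangulated room is an edge that is not on its boundary.

\begin{observation}[Empty Rooms]\label{obs:empty}
A room without interior points has exactly four triangulations. The \emph{central} one joins the three side vertices in pairs. Each of the others arises from it by replacing the edge that cuts off one corner with the edge from that corner to the opposite side vertex.
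\end{observation}

Indeed, these six segments are the only diagonals of the room, and the three that are incident to corners cross each other.

\paragraph{Filling the Cells.}
Blank rooms stay empty. In the room of a cell $avu$, let $z_1,z_2,z_3$ be the side vertices on $au$, $av$, $uv$, respectively. When we choose positions, we identify these vertices with their sites.

The segments $z_1v$ and $z_2u$ cross at a point $o^*$ that is east of $z_1,z_2$ and west of $u,v$. Choose a point $o$ inside the triangle $z_1z_2o^*$ and close to $o^*$. Then
\begin{equation}\label{eq:o}
\begin{gathered}
o \text{ is inside the cell, east of } z_1,z_2, \text{ and west of } u,v,z_3;\\
z_1 \text{ is above the line } ov, \text{ and } z_2 \text{ is below the line } ou.
\end{gathered}
\end{equation}

A \emph{gadget} of weight $\omega$ consists of a set of interior points for the room and two \emph{intended triangulations} $R_0$ and $R_\omega$ of the room.

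\begin{construction}[West Model, Weight 1]\label{cons:W1}
There are no interior points. The inner edges of $R_0$ are $z_1z_2$, $z_1z_3$, $z_1v$. Those of $R_1$ are $z_1z_2$, $z_2z_3$, $z_2u$.
\end{construction}

The next gadget places a lock at the crossing of two candidate edges. The terminal that receives the candidate edge must receive several other edges with it.

\begin{construction}[West Model, Weight 3]\label{cons:W3}
Choose an ordinary point $p$ on the line $ov$, west of $o$ and east of $z_1$ and $z_2$. West of $o$, the line $ou$ runs below the line $ov$. We can therefore choose an ordinary point $q$ on the line $ou$, west of $o$ and slightly east of $p$, that lies below both lines $z_1p$ and $z_2p$. By~\eqref{eq:o}, both $p$ and $q$ are inside the cell. Add a lock with center $o$ and candidate edges $pv$ and $qu$.

Both intended triangulations contain $az_2z_1$, $z_1z_2p$, and $pz_2q$. Their other triangles are
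\begin{align*}
R_0:&\quad \text{the core on } pv,\ \ z_1pc_4,\ pqc_1,\ c_1qv,\ qz_2v,\ z_1c_4u,\ c_4c_3u,\ c_3c_2u,\ c_2vz_3,\ c_2z_3u;\\
R_3:&\quad \text{the core on } qu,\ \ pqc_4,\ qz_2c_1,\ z_1pu,\ pc_4u,\ c_4c_3u,\ c_3c_2u,\ c_1z_2v,\ c_1vz_3,\ c_1z_3u.
\end{align*}
\end{construction}

The orientations follow from~\eqref{eq:o}, the choice of $p$ and $q$, and Lemma~\ref{lem:needle}; note that $u$ is below the axis. In both triangulations, the west-degrees of $p,q,c_1,c_2,c_3,c_4$ are $2,2,2,1,1,4$, and $z_3$ has one inner edge. The numbers of inner edges at $(u,v)$ are $(3,4)$ in $R_0$ and $(6,1)$ in $R_3$.

The gadgets of the undirected model rotate three edges around a triangle, as in the classical pair of twisted triangulations of two nested triangles~\cite{DRS}.

\begin{construction}[Undirected Model, Weights 1 and 2]\label{cons:U}
For weight $1$, add a needle with center $o$, with an axis that has $u$ above it and $v$ below it, and with the pattern
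\[
b_0=(0,0),\quad b_1=(1,1),\quad b_2=(2,-1),\quad g_1=(3,4),\quad g_2=(4,-4).
\]
Both intended triangulations contain
\begin{equation}\label{eq:collar}
az_2z_1,\quad z_1z_2b_0,\quad z_1b_0u,\quad b_0z_2v,\quad g_2vz_3,\quad g_2z_3u .
\end{equation}
They triangulate the remaining quadrilateral $Q=b_0vg_2u$ by
\begin{align*}
R_0:&\quad b_0b_2b_1,\ \ b_0b_1g_1,\ b_1b_2g_2,\ b_2b_0v,\ \ b_1g_2g_1,\ g_2b_2v,\ b_0g_1u,\ g_1g_2u;\\
R_1:&\quad b_0b_2b_1,\ \ b_0b_1u,\ b_1b_2g_1,\ b_2b_0g_2,\ \ b_1g_1u,\ b_2g_2g_1,\ g_2b_0v,\ g_1g_2u.
\end{align*}

For weight $2$, add three generic points $r_{01},r_{12},r_{20}$ to the pattern. The point $r_{ij}$ lies just outside the triangle $b_0b_1b_2$, next to an interior point of the side $b_ib_j$. It is so close to that side that it lies in every triangle $b_ib_jy$ with $y\in\{g_1,g_2,u,v\}$ on the outer side of $b_ib_j$. For $y\in\{u,v\}$ this is automatic by (N2), so one fixed pattern serves all cells. The intended triangulations $R_0$ and $R_2$ arise from the two above by joining each $r_{ij}$ to the corners of the triangle that contains it.
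\end{construction}

In passing from $R_0$ to $R_1$, the edges $b_0g_1$, $b_1g_2$, $b_2v$ are replaced by $b_0g_2$, $b_1u$, $b_2g_1$. For weight $2$, the edges $r_{01}g_1$, $r_{12}g_2$, $r_{20}v$ are also replaced by $r_{01}u$, $r_{12}g_1$, $r_{20}g_2$. We summarize the effect of the four gadgets.

\begin{observation}\label{obs:transfer}
In a gadget of weight $\omega$, replacing $R_0$ by $R_\omega$ raises $\deg^*(u)$ by $\omega$, lowers $\deg^*(v)$ by $\omega$, and preserves $\deg^*$ elsewhere. In the undirected model, it also preserves $\deg_\dE$ at every vertex.
\end{observation}

\paragraph{The Signature.}
Fill each cell with the gadget of its weight, and let $V$ be the set of all vertices. Let $T_0$ be the triangulation of $V$ that consists of all lenses, the central triangulation of each blank room, and $R_0$ in each cell. Extend the demand $\delta$ by zero to the vertices that are not nodes of $N$. The signature $\sigma$ prescribes
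\[
\deg^*(x)=\deg^*_{T_0}(x)+\delta(x)\qquad\text{for all }x\in V.
\]
These numbers are nonnegative, because a node of row $0$ has at least $3w$ west neighbors in $F$. They are bounded by an absolute constant, because each vertex lies in a bounded number of lenses and rooms. The demands sum to zero, so $\sigma$ is saturated, whether or not $N$ has a flow.

\begin{lemma}[Size and Coordinates]\label{lem:coordinates}
The number $n=|V|$ is linear in the number of arcs of $N$. The construction can be carried out generically in polynomial time so that, after scaling, all coordinates are integers bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
The frame has linear size, and each of its edges and faces receives a constant number of points. Its initial coordinates are polynomially bounded integers, so the bending and the perturbation may have inverse polynomial size. After bending, we make the remaining choices in six rounds: the perturbed frame vertices, the centers of the walls, the points $o$, the points $p$, the points $q$, and the slopes.

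Suppose that before a round, after scaling, all coordinates are polynomially bounded integers. A point of this round is to be chosen in a nonempty open part of the plane, or of the line through two earlier sites $A,B$. This part is defined by a constant number of linear inequalities with polynomially bounded integer coefficients. It therefore contains a square, or an interval, of inverse polynomial size. Genericity forbids $O(n^2)$ lines, namely the vertical lines through earlier sites and the lines through two earlier sites other than the pair $A,B$. None of these is the line $AB$, by genericity of the earlier choices. So for one polynomially large integer $K$ we can choose all points of the round greedily, from the grid $K^{-1}\mathbb Z^2$ or in the form $A+\frac iK(B-A)$. We then scale by $K$. For a wall, the permitted slopes contain an interval of inverse polynomial length, since no further site is on its line. Hence all slopes can be chosen in the same way.

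Finally, the conclusions of Lemma~\ref{lem:needle} are determined by the signs of orientation determinants and of differences of $x$-coordinates. These are polynomials in $\eps$ of bounded degree. Their nonzero coefficients lie in absolute value between an inverse polynomial and a polynomial in $n$, since only finitely many patterns occur. Thus $1/\eps$ can be a polynomially large integer.
\end{proof}

\subsection{Mapping Flows to Realizations}

For a flow $f$ of $N$, let $T(f)$ arise from $T_0$ by using $R_{f(e)}$ in both cells of each arc $e$.

\begin{lemma}\label{lem:injective}
The map $f\mapsto T(f)$ is an injection from the flows of $N$ to the realizations of $\sigma$. In the undirected model, every $T(f)$ has the same east-degrees as $T_0$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:transfer}, the two cells of $e$ move $f(e)$ units of $\deg^*$ from the tail to the elbow and from the elbow to the head. The total change at a node is its inflow minus its outflow, which is $\delta$. Elsewhere the change is zero. Distinct flows give distinct triangulations of some room. The claim about east-degrees is part of the same observation.
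\end{proof}

\section{Mapping Flows to Realizations: Surjectivity}\label{sec:surjective}

We first say what we need from a single gadget. We then show that this suffices, and finally check the gadgets one at a time.

\begin{definition}[Valid Triangulations and Their Values]
A triangulation of the room of a cell is \emph{valid} if every vertex other than $u$ and $v$ has the same value of $\deg^*$ in it as in $R_0$. Its \emph{value} is its number of inner edges at $u$ minus the corresponding number in $R_0$.
\end{definition}

All inner edges at $u$, $v$, or $z_3$ leave that vertex toward the west, so they count toward its $\deg^*$ in both models. All triangulations of a room have the same number of edges. Hence a valid triangulation of value $\tau$, compared with $R_0$, raises $\deg^*(u)$ by $\tau$ and lowers $\deg^*(v)$ by $\tau$.

\begin{definition}[Correct Gadgets]
A gadget of weight $\omega$ is \emph{correct} if $R_0$ and $R_\omega$ are its only valid triangulations with value in $[0,\omega]$ and, in case $\omega=1$, it has no other valid triangulations at all.
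\end{definition}

\subsection{From Gadgets to Realizations}

\begin{lemma}\label{lem:surjective}
If the gadgets are correct, then every realization of $\sigma$ equals $T(f)$ for some flow $f$.
\end{lemma}

\begin{proof}
Let $T$ be a realization. It is a triangulation because $\sigma$ is saturated. The points of each wall have the same $\deg^*$ as in $T_0$, so $T$ contains every lens by Lemma~\ref{lem:lens}. Thus $T$ triangulates each room separately. A side vertex or an interior point belongs to only one room, so within that room it has the same $\deg^*$ as in $T_0$.

Consider a blank room. By Observation~\ref{obs:empty}, a noncentral triangulation replaces an edge $zz'$ between side vertices by an edge incident to neither. This lowers $\deg^*$ at the eastern one of $z,z'$. So $T$ is central in every blank room.

Next consider an anchor $a$. In the west model, $a$ is the westmost vertex of both of its cells, so its west-degree in their rooms is zero. In the undirected model, all edges of $T_0$ at $a$ belong to lenses. These already use up the degree of $a$, so $a$ has no inner edge in $T$. In either model, $T$ is therefore valid in every cell.

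The prescribed degree at the elbow of an arc $e$ forces the two cells of $e$ to have the same value. Call it $f(e)$. The prescribed degrees at the nodes say that $f$ meets all demands. By correctness and Observation~\ref{obs:relaxed}, $f$ is a flow. By correctness again, both cells of $e$ are triangulated by $R_{f(e)}$.
\end{proof}

\subsection{Correctness of the Four Gadgets}

\begin{lemma}[West Model, Weight 1]\label{lem:W1}
The gadget of Construction~\ref{cons:W1} is correct.
\end{lemma}

\begin{proof}
In a valid triangulation, $z_3$ has one inner edge. In the two triangulations of Observation~\ref{obs:empty} other than $R_0$ and $R_1$, it has two or three.
\end{proof}

\begin{lemma}[West Model, Weight 3]\label{lem:W3}
The gadget of Construction~\ref{cons:W3} is correct.
\end{lemma}

\begin{proof}
Let $R$ be a valid triangulation. We determine its edges from west to east. The eastern one of $z_1,z_2$ has one inner edge to the west, which can only be $z_1z_2$. This edge cuts off $a$. The two west neighbors of $p$ are therefore $z_1$ and $z_2$. The point $q$ is below the line $z_1p$, on the same side of $z_1z_2$ as $p$, and east of $p$. So the segment $z_1q$ enters the triangle $z_1z_2p$ and leaves it through $z_2p$. Hence the two west neighbors of $q$ are $p$ and $z_2$.

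By Lemma~\ref{lem:westlock}, $R$ contains the core on some $st\in\{pv,qu\}$. The fourth west neighbor $y$ of $c_4$ forms a face with $sc_4$, above that edge. The second west neighbor $y'$ of $c_1$ forms a face with $sc_1$. That face is below $sc_1$, because the face above it is $sc_1t$. Both $y$ and $y'$ are neighbors of $s$ among $z_1,z_2,p,q$. Once they are known, all west edges of the vertices other than $u,v,z_3$ are known. Every remaining edge is then incident to $u$, $v$, or $z_3$.

\emph{Case 1: $st=pv$.} Among $z_1,z_2,q$, only $z_1$ is above the line $pv$, so $y=z_1$. The edge $pq$ lies inside the angle $z_2pc_1$, so $y'=q$. Two polygons remain. In the quadrilateral $c_1qz_2v$, the diagonal must be $qv$. In the polygon $z_1c_4c_3c_2vz_3u$, the only possible inner edges at $u$ lead to $c_4,c_3,c_2$. So the value is at most $0$. If it is $0$, then all three edges are present. The last quadrilateral $c_2vz_3u$ then has the diagonal $c_2z_3$, since $uv$ is outside the room. Thus $R=R_0$.

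\emph{Case 2: $st=qu$.} The west neighbors of $q$ are $p$, which is above the line $qu$, and $z_2$, which is below it. So $y=p$ and $y'=z_2$. The polygon $z_1pc_4c_3c_2u$ contains neither $v$ nor $z_3$, so all of its diagonals end at $u$. Now $u$ has inner edges to $p,c_4,c_3,c_2,q,c_1$, and the value is at least $3$. Suppose that it equals $3$. Then $u$ has no diagonal in the remaining pentagon $c_1z_2vz_3u$, so $c_1z_3$ is an edge. It is the only inner edge at $z_3$, so $c_1v$ is an edge as well. Thus $R=R_3$.
\end{proof}

\begin{lemma}[Undirected Model]\label{lem:U}
Both gadgets of Construction~\ref{cons:U} are correct.
\end{lemma}

\begin{proof}
Let $R$ be a valid triangulation. We show that it is an intended one. The vertices $a,z_1,z_2,z_3$ have $0,2,2,1$ inner edges, respectively.

We first recover the triangles in~\eqref{eq:collar}. Since $a$ has no inner edge, $az_2z_1$ is a face. Let $z_1z_2y$ be the face next to it. If $y$ were $u$ or $v$, then $z_1$ or $z_2$ would have only one inner edge. If $y$ were $z_3$, then $z_3$ would have two. So $y$ is in the needle, and $z_1yu$ and $yz_2v$ are faces. The inner edge at $z_3$ must now end at a needle point $y'$, and $y'vz_3$ and $y'z_3u$ are faces. The three faces found at $y$ cover all directions outside the angle $vyu$, so they would contain any needle point west of $y$. By (N2), the two faces found at $y'$ would contain any needle point east of $y'$. Hence $y=b_0$ and $y'=g_2$, and $R$ triangulates $Q$.

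For weight $1$, let $R'$ be this triangulation of $Q$. For weight $2$, the points $r_{ij}$ have degree three and are pairwise nonadjacent by Property~\ref{prop:basic}(c). Deleting them from the triangulation of $Q$ leaves a triangulation $R'$, and each $r_{ij}$ is adjacent in $R$ to the corners of the face of $R'$ that contains it. In both cases it suffices to determine $R'$, whose vertices are $u,v,b_0,b_1,b_2,g_1,g_2$.

We read off crossings from the pattern, with edges to $u$ and $v$ as upward and downward rays. No segment crosses $b_0b_1$ or $b_1b_2$, so both are edges of $R'$. If $r_{12}$ is present, it lies in the face on the outer side of $b_1b_2$ and is not adjacent to $b_0$. The degree of $b_0$ within $Q$ is $5$ for weight $1$ and $7$ for weight $2$, so it is at least $5$ in $R'$. In angular order, the possible neighbors of $b_0$ are
\begin{equation}\label{eq:star}
u,\ g_1,\ b_1,\ b_2,\ g_2,\ v .
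\end{equation}
Thus $b_0b_2$ or $b_0g_2$ is an edge. Both cross $b_1v$, which is the only segment that crosses $b_0b_2$. Therefore $b_0b_2$ is an edge, and $b_0b_1b_2$ is a face of $R'$. For weight $2$, it follows that each $b_i$ is adjacent to exactly two of the deleted points. For both weights, then, $b_0,b_1,b_2$ have degrees $5,4,4$ in $R'$.

Let $\alpha,\beta,\gamma$ be the apexes of the faces on the outer sides of $b_0b_1$, $b_1b_2$, $b_2b_0$. Then
\[
\alpha\in\{u,g_1\},\qquad \beta\in\{u,g_1,g_2\},\qquad \gamma\in\{g_2,v\}.
\]
Since $b_1$ and $b_2$ have degree four, we have $\alpha\ne\beta\ne\gamma$, and $b_1\alpha\beta$ and $b_2\beta\gamma$ are faces. Since $b_0$ has degree five, it is adjacent to exactly one of $g_1,g_2$. By~\eqref{eq:star}, there are two cases.
\begin{itemize}
\item Suppose that $(\alpha,\gamma)=(g_1,v)$. The segment $b_1u$ crosses $b_0g_1$, so $\beta=g_2$. The remaining quadrilateral $b_0g_1g_2u$ has the diagonal $g_1u$, as $b_0g_2$ is not an edge. This is the first intended triangulation.
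\item Suppose that $(\alpha,\gamma)=(u,g_2)$. Then $\beta=g_1$, and only the triangles $g_1g_2u$ and $g_2b_0v$ remain. This is the second intended triangulation.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{lem:injective} and~\ref{lem:surjective}--\ref{lem:U} together give the following.

\begin{theorem}\label{thm:bijection}
In both models, $f\mapsto T(f)$ is a bijection between the flows of $N$ and the realizations of $\sigma$. In the undirected model, every realization has east-degrees $\deg_{\dE,T_0}$ and west-degrees $\deg_{\dW,T_0}+\delta$.
\end{theorem}

\section{Arbitrary Sets of Directions}\label{sec:directions}

The west model handles one direction, and the undirected model handles any larger number. To see this we flatten the point set, in the spirit of the shearing remark in~\cite{COSS}.

\begin{theorem}[Main Theorem]\label{thm:main}
Consider $D$-signatures for any fixed nonempty finite set $D$ of directions, or consider undirected signatures. From a Boolean circuit of size $m$ one can compute in polynomial time a saturated signature on $O(m^2)$ points whose realizations are in bijection with the satisfying assignments. Its points are in general position, with distinct $x$-coordinates and distinct $y$-coordinates that are integers bounded by a polynomial in $m$. Its degrees are bounded by an absolute constant.

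In particular, deciding whether a signature has a realization is NP-complete, and counting the realizations is \#P-complete under parsimonious reductions, even for signatures of this restricted form.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:network} and~\ref{lem:coordinates} and Theorem~\ref{thm:bijection} give the required bijection in both models, on a set $V$ of $O(m^2)$ integer points with distinct $x$-coordinates.

Fix an integer vector $\mathbf t$ that is orthogonal to neither coordinate axis and to no direction of $D$. Let $\mathbf t^\perp$ be its rotation by a right angle, and put
\[
L(x,y)=Kx\,\mathbf t+y\,\mathbf t^\perp ,
\]
where $K$ is a sufficiently large constant multiple of the largest absolute coordinate in $V$. The map $L$ is linear and invertible, so it identifies the PSL graphs on $V$ with those on $L(V)$. The points of $L(V)$ have distinct $x$-coordinates and distinct $y$-coordinates. Their order in a direction $d\in D$ is the $x$-order of $V$ if $\langle d,\mathbf t\rangle>0$, and is its reverse otherwise. Accordingly, $\deg_d$ on $L(V)$ equals $\deg_\dE$ or $\deg_\dW$ on $V$.

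For undirected signatures, use the undirected model and any such $\mathbf t$. If $D=\{d\}$, use the west model and choose $\mathbf t$ with $\langle d,\mathbf t\rangle<0$.

If $D$ contains distinct directions $d$ and $d'$, choose $\mathbf t$ in the nonempty open cone where $\langle d,\mathbf t\rangle>0>\langle d',\mathbf t\rangle$. Use the undirected model. For each direction of $D$, prescribe $\deg_{\dE,T_0}$ or $\deg_{\dW,T_0}+\delta$, according to the sign of its inner product with $\mathbf t$. By Theorem~\ref{thm:bijection}, every realization of $\sigma$ has these degrees. Conversely, $\deg_d+\deg_{d'}$ is the undirected degree, so every graph with these degrees realizes $\sigma$.

A proposed realization can be checked in polynomial time, so the problems lie in NP and in \#P. Circuit satisfiability is NP-complete, and its counting version is \#P-complete under parsimonious reductions. This completes the proof.
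\end{proof}

Both of the following corollaries apply to each type of signature in Theorem~\ref{thm:main}. The first concerns the usual situation in an inverse problem, where the data is known to come from an actual object.

\begin{corollary}[Uniqueness and Approximation]\label{cor:unique}
It is coNP-complete to decide whether a given triangulation is the only realization of its signature. For each fixed $0<\gamma<1$, given a triangulation on $n$ points, it is NP-hard to distinguish whether its signature has exactly one realization or at least $2^{n^{1-\gamma}}$.
\end{corollary}

\begin{proof}
A second realization certifies nonuniqueness. For hardness, take a circuit $C(x)$ of size $m$ and form
\[
C'(x,y)=(y\wedge C(x))\vee(\neg y\wedge[x=0]).
\]
This circuit has size $O(m)$ and is satisfied by the zero assignment. It has another satisfying assignment if and only if $C$ is satisfiable. Place $k$ copies of its network from Lemma~\ref{lem:network} side by side. The result is a network with one known flow. It has no other flow if $C$ is unsatisfiable, and at least $2^k$ flows otherwise.

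Convert this network to a signature as in the proof of Theorem~\ref{thm:main}, and output the triangulation of the known flow. It has $n\le ckm^2$ vertices for an integer constant $c$. For $k=(cm^2)^{\lceil1/\gamma\rceil}$, we get $n^{1-\gamma}\le k^{1-\gamma}cm^2\le k$.
\end{proof}

\begin{corollary}[Running Time]\label{cor:eth}
Under the Exponential Time Hypothesis, no algorithm decides in time $2^{o(\sqrt n)}$ whether a saturated signature on $n$ points with polynomially bounded integer coordinates has a realization. The realizations of such a signature can be counted in time $2^{O(\sqrt n\log n)}$.
\end{corollary}

\begin{proof}
The hypothesis rules out time $2^{o(m)}$ for 3-SAT with $m$ clauses~\cite{IPZ}, and Theorem~\ref{thm:main} has $n=O(m^2)$. This gives the lower bound.

For undirected signatures, the upper bound is due to Marx and Miltzow~\cite{MM}. For $D$-signatures, we use their theorem on annotated triangulations. Given a list $\mathcal L$ of empty triangles with labels on their vertices and edges, it counts the labeled triangulations whose faces all belong to $\mathcal L$, in time $n^{O(\sqrt n)}|\mathcal L|^{O(\sqrt n)}$. (Their assumption that no four points are cocircular can be met by a perturbation once $\mathcal L$ is fixed.)

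For each $d\in D$, label every edge counted by $\deg_d(x)$ with its counterclockwise rank among the edges counted by $\deg_d(x)$. These edges are consecutive around $x$. Whether such an edge is first or last can be seen from the adjacent face on the relevant side, or from the edge being on the convex hull. So $\mathcal L$ can require that the first rank is $1$, that consecutive ranks increase by $1$, and that the last rank is the prescribed degree. A vertex has no counted edge exactly when it maximizes $\langle\cdot,d\rangle$, and we check those vertices in advance. Each realization then has exactly one permitted labeling, other triangulations have none, and $|\mathcal L|=n^{O(|D|)}$.
\end{proof}

\section{Discussion}

Realizing prescribed degrees by a triangulation of a given point set is NP-complete, and counting the realizations is \#P-complete, for undirected degrees and for every fixed nonempty finite set of directions. For the cardinal directions, this answers the existence question of~\cite{COSS} and strengthens their counting theorem to hardness of approximation. For the inverse problem that motivated their work, it means that with a fixed set of directions it is hard both to find a triangulation that fits the degree data and to tell whether that triangulation is the only one.

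Some quantitative questions remain. The two bounds in Corollary~\ref{cor:eth} differ by a factor of $\log n$ in the exponent, and we do not know which is closer to the truth. We have not tried to minimize the degree bound, and it would be interesting to know the smallest bound on the west-degrees for which existence is hard. Finally, our instances for several directions are flattened so that all directions see the same order of the points, up to reversal. One may ask whether the problem becomes easier when the directions are numerous and are chosen to suit the point set.

\end{document}
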